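\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}

\title{Real realizations of rigid graphs in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the largest number of real realizations of a minimally rigid graph with $n$ vertices in $\bR^d$. We show that, for large $d$, the base of its exponential growth in $n$ lies between $1.898\cdot 2^d/\sqrt{\pi d}$ and $(2+o(1))\,2^d/\sqrt{\pi d}$. This determines the order of magnitude of the growth rate in the problem of Borcea and Streinu. The upper bound also holds for complex realizations, so the real and complex growth rates differ by less than $6\%$ in high dimension.
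\end{abstract}

\section*{Introduction}

A minimally rigid graph with generic edge lengths has finitely many realizations in $\bR^d$ up to congruence. Borcea and Streinu~\cite{BS} asked how large this number can be for a graph with $n$ vertices, and proved an upper bound that grows as $2^{dn}$. Later upper bounds rest on an observation of Bartzos, Emiris and Schicho~\cite{BES}: the multihomogeneous B\'ezout number of the distance equations counts orientations of the graph with prescribed indegrees. Estimates for the number of such orientations were obtained in~\cite{BES,BEV,BET}. All of these results count complex solutions.

The lower bounds in the literature come from gluing together copies of a small graph. For complex realizations, large computer searches for such graphs were carried out in~\cite{GKT,Gra}. For real realizations one must also find suitable edge lengths. The best bounds known to us are those of Bartzos, Emiris, Legersk\'y and Tsigaridas~\cite{BELT}, who improved on~\cite{BS,ETV} and obtained about $2.38^n$ realizations in $\bR^2$ and $2.639^n$ in $\bR^3$. They describe the problem of bounding the number of realizations as one of the major open problems of rigidity theory. In this paper we determine the real growth rate in all large dimensions up to a factor of $1.06$.

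Let $R_d(n)$ be the largest number of pairwise non-congruent real realizations of a minimally rigid graph with $n$ vertices and generic edge lengths in $\bR^d$. Set
\[\rho_d^-=\liminf_{n\to\infty}R_d(n)^{1/n},\qquad \rho_d^+=\limsup_{n\to\infty}R_d(n)^{1/n},\qquad c=\left(\frac{2^{31}\,3^6}{5^5\,7^7}\right)^{1/10}=1.8985\ldots\]
Most of the paper is devoted to the following lower bound.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
As $d\to\infty$, one has
\[\rho_d^-\ge\bigl(c-O(d^{-1/3}\log d)\bigr)\frac{2^d}{\sqrt{\pi d}}.\]
\end{theorem}

The multihomogeneous B\'ezout number is the product of two factors: a factor of $2$ for each vertex, and the number of orientations. A $2d$-regular graph has at least $\bigl(2^{-d}\binom{2d}d\bigr)^n$ Eulerian orientations by a theorem of Schrijver~\cite{Sch}, which explains the quantity $2^d/\sqrt{\pi d}$. Each of the two factors presents a difficulty over the reals. The usual way to make all solutions of a multihomogeneous system real is to degenerate every equation into a product of generic linear forms, as done by McKelvey and McLennan~\cite{MM}. This is not available here, since a distance equation has only one free coefficient. As for the factor of $2$, it comes from a quadric on which each vertex lies, and there is no evident way to make both of its points real for all orientations at once.

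We deal with the second difficulty by degenerating each quadric into two real hyperplanes. For half of the vertices one of these hyperplanes lies at infinity. This produces a bilinear system with a large torus of symmetries. We deal with the first difficulty by passing to a large box in an abelian cover of the graph, where rescaling the vertices by the torus imitates independent coefficients on the edges. We then degenerate the equations one after another, in the spirit of Viro's method as used by Sturmfels~\cite{Stu}. Each equation becomes a monomial, and which monomial it becomes depends on the earlier choices. The resulting combinatorial objects are called \textit{schedules}. Lemma~\ref{lem:degeneration} states that distinct schedules give distinct real solutions, and Lemma~\ref{lem:count} provides systems with many schedules. The latter lemma is proved by counting in random graph covers, a technique for which we refer to~\cite{Von}. The proofs of these two lemmas are given in the last two sections.

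To show that Theorem~\ref{thm:A} is close to optimal, we combine the orientation bound of~\cite{BES} with an inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}.

\begin{theorem}[Theorem~\ref{thm:upper}]
As $d\to\infty$, one has $\rho_d^+\le(2+o(1))\,2^d/\sqrt{\pi d}$. The same bound holds for complex realizations.
\end{theorem}

\subsection*{Further questions}

Our results leave the following open.
\begin{itemize}
\item We do not determine the leading constant, which lies between $c$ and $2$. Is it equal to $2$? The loss in our construction comes from four coordinates that are present in unequal numbers on the two sides of a bipartite graph, see Subsection~\ref{sec:markings}.
\item Our estimates are asymptotic in $d$ and give nothing new for $d=2$ and $d=3$. Do the real and complex growth rates coincide in any fixed dimension $d\ge2$?
\end{itemize}

\section{Preliminaries: rigidity and realization numbers}\label{sec:prelim}

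We refer to~\cite{AR,DNS} for the standard facts in this section. A solution of a square system of equations is \textit{nondegenerate} if the Jacobian matrix is invertible there. For homogeneous equations on projective spaces this is understood in affine charts. By the implicit function theorem, nondegenerate real solutions persist under small real perturbations of the equations.

Let $G=(V,E)$ be a simple graph with vertices $v_1,\dots,v_n$, where $n\ge d+1$. A \textit{realization} of $G$ is a map $p\colon V\to\bR^d$. It is \textit{generic} if its coordinates are algebraically independent over $\mathbb Q$. Let $f_G(p)\in\bR^E$ be the vector of squared edge lengths. The graph is \textit{minimally $d$-rigid} if $|E|=dn-\binom{d+1}2$ and the differential of $f_G$ is surjective at some point. All degrees in such a graph are at least $d$.

\begin{defn}
For a minimally $d$-rigid graph $G$, let $r_d(G)$ be the maximum over generic $p$ of the number of congruence classes in $f_G^{-1}(f_G(p))$. Let $R_d(n)$ be the maximum of $r_d(G)$ over all minimally $d$-rigid graphs with $n$ vertices.
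\end{defn}

Set $k_i=\min(i-1,d)$. The \textit{slice} is the space of realizations in which $p(v_i)$ lies in the span of the first $k_i$ coordinate vectors for all $i$. It has dimension $dn-\binom{d+1}2$ and meets every congruence class.

\begin{lemma}\label{lem:open}
Let $|E|=dn-\binom{d+1}2$. Suppose that for some $\lambda\in\bR^E$ the system $f_G(p)=\lambda$ has $N\ge1$ pairwise non-congruent nondegenerate solutions in the slice. Then $G$ is minimally $d$-rigid and $r_d(G)\ge N$.
\end{lemma}
\begin{proof}
The first claim holds by definition. Being non-congruent is an open condition, so the hypothesis holds for all $\lambda'$ in an open neighborhood $U$ of $\lambda$. The nonempty open set $f_G^{-1}(U)$ contains a generic realization.
\end{proof}

\section{Split systems}

In this section we replace the distance equations on a bipartite graph by a simpler limiting system. We call the two classes of vertices \textit{left} and \textit{right}.

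\subsection{Definition and relation to frameworks}

To every left vertex we attach an unknown point $X=(t:w:x:y)$ of $\bR\bP^{d+1}$, where $t,w,x\in\bR$ and $y\in\bR^{d-1}$. To every right vertex we attach a point $X'=(t':w':x':y')$ of the same format. Define the \textit{summands}
\[P_1=tw',\qquad P_2=wt'+xx',\qquad P_{k+2}=y_ky'_k\quad(1\le k\le d-1).\]

\begin{defn}
A \textit{split system} on a simple bipartite graph with $n$ vertices consists of the following equations:
\begin{itemize}
\item $tw=0$ at every left vertex and $t'^2=x'^2$ at every right vertex,
\item $P_1+\dots+P_{d+1}=0$ on every edge,
\item some homogeneous linear equations, each involving a single vertex, called \textit{pins}.
\end{itemize}
The total number of edges and pins is required to be $dn$. A solution is \textit{admissible} if it is real and nondegenerate and has $y\neq0$ at every left vertex.
\end{defn}

\begin{prop}\label{prop:transfer}
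Suppose that a split system on $n$ vertices has $N\ge1$ admissible solutions, and that its pins use at most $s$ different linear forms, those on left and right vertices being counted separately. Then $R_d(n')\ge N$ for all $n'\ge n+s+d+1$.
\end{prop}
\begin{proof}
After a small perturbation, we may assume that $w$ or $w'$ has a nonzero coefficient in each of the linear forms. Next, for a small $\varepsilon>0$, replace the vertex equations by
\[4tw=\varepsilon|y|^2+\varepsilon^3x^2,\qquad x'^2-t'^2=\varepsilon^3t'w'-\varepsilon^2|y'|^2.\]
The $N$ solutions persist. They satisfy $t\ne0$ at left vertices, because $y\neq0$. They satisfy $t'\neq0$ at right vertices, because a nondegenerate solution of the split system avoids the singular locus $t'=x'=0$.

The parts $t\ne0$ and $t'\ne0$ of the two new quadrics are identified with $\bR^d$ by
\[a=-\frac{(\varepsilon^3x,\ \varepsilon^2y)}{2t},\qquad b=\frac{(x',\ \varepsilon y')}{t'}.\]
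Under this identification $|a|^2=\varepsilon^3w/t$ and $|b|^2-1=\varepsilon^3w'/t'$. Therefore,
\[|a-b|^2-1=\frac{\varepsilon^3}{tt'}\,(P_1+\dots+P_{d+1}),\]
and the edge equations say that all edges have length $1$. By our assumption on the coefficients, every pin prescribes the distance from its vertex to a point $q\in\bR^d$ that depends only on the linear form.

Add a complete graph on $d+1$ new vertices $v_1,\dots,v_{d+1}$, placed at the origin and at the coordinate vectors. For each linear form add a vertex placed at the respective point $q$, and turn the pins into edges to these vertices. Add further vertices, placed arbitrarily, until there are $n'$ in total. Join each added vertex other than the $v_i$ to $d$ of the $v_i$ whose affine span does not contain it.

The resulting graph has $dn'-\binom{d+1}2$ edges. It is simple, since by nondegeneracy no vertex has two pins with the same form. At each of our $N$ realizations, the Jacobian matrix on the slice is block triangular with invertible diagonal blocks. These realizations are distinct and agree on $d+1$ affinely independent points, so they are pairwise non-congruent. It remains to apply Lemma~\ref{lem:open}.
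\end{proof}

\subsection{Sheets}

Each vertex equation of a split system defines two hyperplanes, which we call \textit{sheets}. On every sheet we fix $d+1$ homogeneous coordinates. These are the $d-1$ \textit{ordinary} coordinates $y_k$ or $y'_k$ and two \textit{special} coordinates, listed below.
\begin{center}
\begin{tabular}{c|c|c|c}
Vertex & Sheet & Equation & Special coordinates\\\hline
left & $0$ & $w=0$ & $t,\ x$\\
left & $\infty$ & $t=0$ & $x_+=w+x,\ \ x_-=w-x$\\
right & $\sigma\in\{+,-\}$ & $x'=\sigma t'$ & $t',\ w'$
\end{tabular}
\end{center}
Once sheets are chosen at both ends of an edge, every summand becomes zero or, up to sign, a product of two coordinates. Indeed, if the right end is on sheet $\sigma$, then
\begin{equation}\label{eq:sheets}
(P_1,P_2)=
\begin{cases}
(tw',\ \sigma xt')&\text{if the left end is on sheet }0,\\
(0,\ x_\sigma t')&\text{if the left end is on sheet }\infty.
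\end{cases}
\end{equation}
We refer to the nonzero summands as the \textit{monomials} of the edge.

\subsection{Weights and rescalings}\label{sec:weights}

In a \textit{weighted split system}, every edge $e$ carries a vector $\gamma_e\in\bR_{>0}^{d+1}$ and has the equation $\sum_i\gamma_{e,i}P_i=0$. We view $\bR_{>0}^{d+1}$ as a group under coordinatewise multiplication. A \textit{potential} is a map $\Gamma$ from the vertex set to this group such that $\gamma_e=\Gamma(v)/\Gamma(u)$ for every edge $e$ with left end $u$ and right end $v$.

Suppose that a potential exists. At a left vertex $u$, divide $t$, $(w,x)$, $y_1,\dots,y_{d-1}$ by the respective entries of $\Gamma(u)$. At a right vertex $v$, multiply $w'$, $(t',x')$, $y'_1,\dots,y'_{d-1}$ by the entries of $\Gamma(v)$. This change of variables preserves the vertex equations and turns the weighted system into an unweighted one with the same number of admissible solutions. The number of linear forms used by the pins grows by a factor of at most the number of values of $\Gamma$.

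\section{Schedules and the main theorem}

\subsection{Ranked systems and their schedules}

We will use weights of very different sizes. The next definition records their order.

\begin{defn}
A \textit{ranked system with $T$ rounds} is a simple bipartite graph together with the following data.
\begin{itemize}
\item Every edge $e$ has a \textit{round} in $\{1,\dots,T\}$ and a \textit{ranking}, which is a permutation $\pi_e$ of $\{1,\dots,d+1\}$. We call $\pi_e(i)$ the \textit{rank} of $P_i$.
\item There is a set of \textit{pins}. Each is specified by a vertex, a round, and two coordinates $z$ and $z_*$ of some sheet of that vertex.
\end{itemize}
Every vertex is required to take part in at most one edge or pin of each round.
\end{defn}

Given $\tau_1,\dots,\tau_T>0$, we give an edge $e$ of round $j$ the weights $\gamma_{e,i}=\tau_j^{\pi_e(i)}$, and a pin of round $j$ the equation $z=\tau_jz_*$. If the number of edges and pins is correct, this defines a weighted split system.

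\begin{defn}\label{def:schedule}
A \textit{schedule} of a ranked system chooses a sheet at every vertex and, for every edge and every pin, one coordinate of the chosen sheets that it \textit{kills}. A coordinate is \textit{alive} in round $j$ if it is not killed in an earlier round. The \textit{list} of an edge consists of those of its monomials whose two factors are alive in its round, ordered by increasing rank. A coordinate is \textit{weak} if it is killed by an edge whose list has a single entry. We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item At every vertex, $d$ coordinates are killed exactly once. The remaining one is ordinary and is not killed. It is called the \textit{survivor}.
\item Every pin kills its coordinate $z$, and its coordinate $z_*$ is the survivor.
\item The list of every edge is nonempty, and the edge kills a factor of the first entry.
\item All weak coordinates are ordinary. For every edge, no factor of the first two entries of its list is weak, except possibly the one killed by this edge.
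\end{enumerate}
\end{defn}

The point of this definition is the following fact, proved in Section~\ref{sec:degeneration}.

\begin{lemma}\label{lem:degeneration}
If a ranked system has $N\ge1$ schedules, then for suitable $\tau_1,\dots,\tau_T>0$ the weighted split system has at least $N$ admissible solutions.
\end{lemma}

\subsection{Systems with many schedules}

Here and below, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. The next lemma is proved in Section~\ref{sec:count}.

\begin{lemma}\label{lem:count}
For every sufficiently large $d$ there are integers $n_0$ and $T$ with the following property. For every sufficiently large multiple $n$ of $n_0$ there is a ranked system with $n$ vertices and $T$ rounds such that
\begin{enumerate}[label=(\alph*)]
\item for all $\tau_1,\dots,\tau_T>0$ the weights have a potential taking at most $n_0$ values,
\item the number of schedules is at least $\Bigl(\bigl(c-O(d^{-1/3}\log d)\bigr)\,2^d/\sqrt{\pi d}\Bigr)^n$.
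\end{enumerate}
\end{lemma}

These two lemmas lead to our main result.

\begin{theorem}\label{thm:main}
One has $\rho_d^-\ge\bigl(c-O(d^{-1/3}\log d)\bigr)\,2^d/\sqrt{\pi d}$. In particular, $\rho_d^-\ge1.898\cdot2^d/\sqrt{\pi d}$ for all sufficiently large $d$.
\end{theorem}

\section{Proof of the main theorem and the upper bound}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a ranked system from Lemma~\ref{lem:count}, with $n$ vertices and $N$ schedules, and choose the $\tau_j$ by Lemma~\ref{lem:degeneration}. The pins use at most $2T(d+3)^2$ linear forms. By Subsection~\ref{sec:weights}, we obtain an unweighted split system with at least $N$ admissible solutions whose pins use at most $s=2n_0T(d+3)^2$ forms. Proposition~\ref{prop:transfer} gives $R_d(n')\ge N$ for all $n'\ge n+s+d+1$. Since $s$ and $n_0$ depend only on $d$, the theorem follows by letting $n\to\infty$.
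\end{proof}

\subsection{The upper bound}

For a simple graph $G$ and independent uniformly random angles $\varphi_v$, set
\[Z(G)=\mathbb E\exp\Bigl(-\frac14\sum_{uv\in E}\bigl(1-\cos(\varphi_u-\varphi_v)\bigr)\Bigr).\]
It is proved in~\cite{SSSZ} that if $A$ is a symmetric positive semidefinite matrix with nonnegative entries, then the weighted homomorphism counts satisfy
\[\hom(G,A)\le\prod_{v\in V}\hom(K_{\deg v+1},A)^{1/(\deg v+1)}.\]
The kernel $\exp(\frac14\cos(\varphi-\varphi'))$ is positive semidefinite, being the exponential of such a kernel. Passing to the limit in Riemann sums, we obtain
\begin{equation}\label{eq:sidorenko}
Z(G)\le\prod_{v\in V}Z(K_{\deg v+1})^{1/(\deg v+1)}.
\end{equation}

\begin{lemma}\label{lem:clique}
As $N\to\infty$, one has $Z(K_N)^{1/N}\le(1+o(1))\sqrt{2/(\pi N)}$.
\end{lemma}
\begin{proof}
With $S=\sum_ve^{\mathrm i\varphi_v}$ we have $Z(K_N)=\mathbb E\exp(-(N^2-|S|^2)/8)$. Fix $\delta\in(0,1)$. The event $|S|\le(1-\delta)N$ contributes at most $e^{-\delta N^2/8}$. Outside of it, $N^2-|S|^2\ge(2-\delta)N(N-|S|)$. Moreover, for one of the $N$ angles $\alpha=2\pi j/N$ we have
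\[N-|S|\ge\sum_v\bigl(1-\cos(\varphi_v-\alpha)\bigr)-\frac5N.\]
Hence the remaining contribution is at most $e^2N\,(\mathbb E\,e^{-\mu(1-\cos\varphi)})^N$, where $\mu=(2-\delta)N/8$. By Laplace's method, $\mathbb E\,e^{-\mu(1-\cos\varphi)}\sim(2\pi\mu)^{-1/2}$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{thm:upper}
As $d\to\infty$, one has $\rho_d^+\le(2+o(1))\,2^d/\sqrt{\pi d}$. The same bound holds for complex realizations.
\end{theorem}
\begin{proof}
We first recall the bound of~\cite{BES}. Let $G$ be minimally $d$-rigid. A generic length vector is a regular value of $f_G$ on the complexified slice, so all of its preimages are isolated. Introduce variables $s_v$ with equations $s_v=p(v)\cdot p(v)$. The edge equations then have degree one in each of the groups of variables $(p(v),s_v)$ that they involve. By the multihomogeneous B\'ezout theorem, the number of solutions is at most $2^n$ times the number of orientations of $G$ in which each $v_i$ has indegree $k_i$. This is at most $2^{(d+1)n}\Pi$, where $\Pi$ is the probability that a uniformly random orientation has these indegrees. It suffices to show that $\Pi^{1/n}\le(1+o(1))/\sqrt{\pi d}$ when $n$ is large in terms of $d$.

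Let $\delta=d^{-1/4}$ and let $U$ be the set of vertices of degree less than $(2-\delta)d$. Suppose that $|U|\ge\delta n$. The prescribed total indegree of $U$ is at least $d|U|-d^2$, which exceeds its expectation by at least $\delta d|U|/3$ for large $n$. At most $2d|U|$ edges meet $U$. Hoeffding's inequality~\cite{Hoe} gives $\Pi\le\exp(-\delta^3dn/9)=\exp(-d^{1/4}n/9)$, which suffices.

Now suppose that $|U|<\delta n$. Fourier inversion and the inequality $|\cos(\varphi/2)|\le e^{-(1-\cos\varphi)/4}$ give
\[\Pi\le\mathbb E\prod_{uv\in E}\Bigl|\cos\frac{\varphi_u-\varphi_v}2\Bigr|\le Z(G).\]
All degrees are at least $d$, so their geometric mean is at least $(2-\delta)^{1-\delta}d$. The required estimate follows from~\eqref{eq:sidorenko} and Lemma~\ref{lem:clique}.
\end{proof}

\section{Proof of Lemma~\ref{lem:degeneration}}\label{sec:degeneration}

We choose $\tau_T,\tau_{T-1},\dots,\tau_1$ in this order, each sufficiently small in terms of those already chosen. There are finitely many schedules, so the choices can be made for all of them simultaneously.

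Fix a schedule, restrict every vertex to its sheet and set all survivors equal to $1$. Let $\Sigma_j$ be the system obtained from the equations of rounds $j,\dots,T$ by setting all coordinates killed before round $j$ to zero. Its unknowns are the coordinates killed in rounds $j,\dots,T$, so it is square. We construct, by downward induction on $j$, a nondegenerate real solution of $\Sigma_j$ in which all unknowns that are not weak are nonzero. The system $\Sigma_{T+1}$ is empty.

Suppose that we have such a solution of $\Sigma_{j+1}$. Consider an edge of round $j$. Let $z$ be the coordinate it kills and $\pm z\tilde z$ the first entry of its list. The vertex of $\tilde z$ takes part in no other equation of this round, so $\tilde z$ is alive in round $j+1$. By (S4), it is nonzero in the solution of $\Sigma_{j+1}$. After division by a power of $\tau_j$, the equation of the edge in $\Sigma_j$ reads
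\begin{equation}\label{eq:edge}
\pm z\tilde z+\tau_j^{a_2}M_2+\tau_j^{a_3}M_3+\dots=0,\qquad 0<a_2<a_3<\cdots,
\end{equation}
where $M_2,M_3,\dots$ are the other entries of the list.

At $\tau_j=0$, the edges and pins of round $j$ thus have the equations $z\tilde z=0$ and $z=0$. Extend the solution of $\Sigma_{j+1}$ by giving the value $0$ to all coordinates killed in round $j$. At this point the equations of round $j$ have the differentials $\tilde z\,dz$ and $dz$, so the Jacobian matrix is block triangular and invertible. Consequently, for small $\tau_j>0$ the system $\Sigma_j$ has a nondegenerate real solution arbitrarily close to this point.

The coordinates that were nonzero remain so. A coordinate killed by a pin of round $j$ equals $\tau_j\neq0$. If $z$ is killed by an edge of round $j$ and is not weak, then $M_2$ is present in~\eqref{eq:edge}. By (S4), $M_2$ is nonzero at $\tau_j=0$, and hence $z\ne0$ for small $\tau_j>0$. This completes the induction.

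We check that the solution of $\Sigma_1$ is admissible. All special coordinates are nonzero. Thus $t\neq0$ on sheet $0$ and $t'\neq0$ at right vertices. On sheet $\infty$, the coordinates $x_+$ and $x_-$ are killed in different rounds, and the one killed first is the smaller in absolute value. Hence $w=(x_++x_-)/2\neq0$. We see that every vertex lies on exactly one sheet, where the vertex equation is locally equivalent to the equation of that sheet. The solution is therefore nondegenerate for the weighted split system. It has $y\neq0$ because survivors are ordinary.

Finally, consider two different schedules. If their sheets differ, then so do their solutions. Otherwise, let $j$ be the first round in which they differ. The same coordinates are alive in round $j$ for both. Hence some edge of this round has first entry $\pm z\tilde z$ in both schedules, and kills $z$ in the first and $\tilde z$ in the second. Consider the ratio of $|z|$ to the largest absolute value of a coordinate of the same vertex. As $\tau_j\to0$, this ratio tends to zero in the first solution of $\Sigma_j$, and to a positive number in the second. Thus the two solutions differ as projective points for small $\tau_j$. They remain different under the small perturbations made in rounds $j-1,\dots,1$.\qed

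\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Throughout this section $d$ is large and
\[K=\lfloor d^{1/3}\rfloor,\qquad L=\lfloor d^{2/3}\rfloor,\qquad \theta=2/5.\]
We first construct a family of graphs. We then find many orientations of these graphs, and show that most of them turn into schedules after a few edges are replaced by pins.

\subsection{The graphs}\label{sec:graphs}

Consider a multigraph with $d^2$ \textit{layers}, each consisting of one left and one right vertex. Every vertex has $2d$ half-edges, which we call \textit{slots}. In order, these are $2K$ \textit{opening} slots, $L$ \textit{incoming} slots, $2d-2K-2L$ \textit{middle} slots and $L$ \textit{outgoing} slots. Each opening or middle slot is joined to the slot with the same number at the other vertex of the same layer. The $i$th outgoing slot of a vertex is joined to the $i$th incoming slot of the vertex of the opposite class in the next layer. We accordingly speak of \textit{opening}, \textit{middle} and \textit{transfer} edges. The incoming slots of the first layer and the outgoing slots of the last layer are \textit{loose}: they lie on no edge.

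We assign rounds to the slots as follows. The opening slots of all layers occupy rounds $1,\dots,2K$. Then come the incoming slots of the first layer, its middle slots, its outgoing slots together with the incoming slots of the second layer, the middle slots of the second layer, and so on. In this way the two slots of an edge have the same round, and the rounds strictly increase along the slots of each vertex. Let $T$ be the total number of rounds.

Let $H$ be a finite cover of this multigraph with girth greater than $2T+3$. It exists because free groups are residually finite. Let $H'$ be the cover of $H$ with vertex set $V(H)\times(\bZ/d^2)^{E(H)}$, in which an edge $e$ with left end $u$ and right end $v$ lifts to the edges joining $(u,g)$ and $(v,g+\mathbf 1_e)$. We represent the entries of $g$ by $0,\dots,d^2-1$, and call such an edge a \textit{seam} edge if $g_e=d^2-1$. Set $n_0=|V(H')|$.

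For $n=mn_0$, let $\cG$ be the set of covers of $H'$ with vertex set $V(H')\times\{1,\dots,m\}$. An element $G\in\cG$ is given by a bijection between two fibers for each edge of $H'$, so $|\cG|=m!^{|E(H')|}$. It is a simple bipartite graph and inherits its slots, rounds and seam edges from $H'$.

Rankings will be assigned to the edges of $H$ and lifted to $G$. The weights $\gamma_e$ are then also lifted from $H$. On the vertices above $(v,g)$ set $\Gamma=\prod_{e\in E(H)}\gamma_e^{g_e}$. This is a potential for every subgraph of $G$ without seam edges, and it takes at most $n_0$ values. Thus any such subgraph satisfies part (a) of the lemma.

\subsection{Random markings}\label{sec:markings}

A \textit{marking} $\xi$ chooses a sheet at every vertex and marks $d$ of its $2d$ slots. The marked slots are those at which the vertex will lose a coordinate. Set
\[q_1=\frac{1-\theta}{2-\theta},\qquad q_2=\frac{1+\theta}{2+\theta}.\]
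We generate a random pair $(G,\xi)$ in four steps.

\begin{enumerate}[label=\arabic*.]
\item Independently, put each left vertex on sheet $\infty$ with probability $\theta$ and on sheet $0$ otherwise, and put each right vertex on a uniformly random sheet.
\item Go through the opening rounds in order. Let $i=1$ in the first $K$ of them and $i=2$ in the last $K$. Choose the bijections of the current round uniformly at random. Call one of the resulting edges a \textit{contest} if $P_i$ is a monomial of this edge and both of its factors are still alive. On a contest, mark the left slot with probability $q_i$ and the right slot otherwise, and kill the factor of $P_i$ at the marked end. On any other edge, mark one of the two slots uniformly at random.
\item At every vertex, mark a uniformly random subset of the other $2d-2K$ slots, of the size that brings the number of its marked slots to $d$.
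\item Consider a middle or transfer edge of $H'$. Among the slots above it, let $A$ be the set of marked ones at the left end and $B$ the set of unmarked ones at the right end. By a fixed rule, choose a set $B'$ of size $|A|$ that contains $B$ or is contained in $B$. Choose a uniformly random bijection between the fibers that takes $A$ to $B'$.
\end{enumerate}

\begin{lemma}\label{lem:marking}
With probability tending to $1$ as $m\to\infty$, the pair $(G,\xi)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item At most $O(n/K)$ special coordinates are alive after the opening rounds.
\item All but at most $n/d$ edges have exactly one marked slot.
\item The probability of generating this particular pair is at most $|\cG|^{-1}M^{-n}$, where $M=(c-O(d^{-1/3}))\,2^d/\sqrt{\pi d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following form of the law of large numbers. If the elements of two $m$-element sets are divided into boundedly many types, then the proportion of each pair of types in a uniformly random bijection is, up to an error tending to zero in probability, the product of the two proportions. Let the type of a vertex record its sheet, its marked slots so far and its alive special coordinates. By induction on the opening rounds, the proportion of each type in each fiber converges in probability to a constant. These constants are the same for all left fibers and the same for all right fibers, and they are invariant under exchanging $+$ and $-$. All densities below are these limits, normalized by $n/2$.

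In the first $K$ rounds, let $\alpha$ and $\beta$ be the densities of alive coordinates $t$ and $w'$. Initially $\alpha=1-\theta$ and $\beta=1$. By~\eqref{eq:sheets}, the density of contests in a round is $\eta=\alpha\beta$. In the last $K$ rounds, let $\alpha$ be the total density of alive coordinates $x$, $x_+$, $x_-$, and let $\beta$ be that of $t'$. Initially $\alpha=1+\theta$ and $\beta=1$. Half of the alive coordinates $t'$ are on each sheet, so the density of contests satisfies $\eta\ge\alpha\beta/2$.

In both cases a round decreases $\alpha$ by $q_i\eta$ and $\beta$ by $(1-q_i)\eta$. By the choice of $q_i$, the ratio $\alpha/\beta$ stays constant. Hence each round decreases $\beta$ by $\Omega(\beta^2)$, and after $K$ rounds both $\alpha$ and $\beta$ are $O(1/K)$. This proves (a). Since each contest kills one of the coordinates counted by $\alpha+\beta$, we also see that the total density of contests is at most $2-\theta$ for $i=1$ and at most $2+\theta$ for $i=2$.

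Let $s$ and $s'$ be the limiting average numbers of marked opening slots at left and right vertices. Every opening edge has one marked slot, so $s+s'=2K$. In step 4, the ratios $|A|/m$ and $|B|/m$ therefore have the same limit
\[\frac{d-s}{2d-2K}=1-\frac{d-s'}{2d-2K}.\]
Exactly $\bigl||A|-|B|\bigr|$ of the $m$ edges fail to have exactly one marked slot. This proves (b).

For (c), let $h(q)=-q\log q-(1-q)\log(1-q)$. Let $Q$ be the product of the probabilities of the choices of sheets and marks made in steps 1 and 2. Then $-\frac2n\log Q$ converges in probability to a number that is at least
\[h(\theta)+\log2+2K\log2-(2-\theta)(\log2-h(q_1))-(2+\theta)(\log2-h(q_2)).\]
This equals $2K\log2+2\log c$, because for $\theta=2/5$ we have
\[\frac{(2-\theta)^{2-\theta}(2+\theta)^{2+\theta}}{8\,\theta^\theta(1-\theta)^{2-2\theta}(1+\theta)^{1+\theta}}=\left(\frac{2^{31}\,3^6}{5^5\,7^7}\right)^{1/5}=c^2.\]
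In step 3, each vertex chooses uniformly among
\[\binom{2d-2K}{d-K+j}\ge\bigl(1-O(K^2/d)\bigr)\frac{2^{2d-2K}}{\sqrt{\pi d}}\]
subsets, for some $|j|\le K$. Each bijection in step 2 has probability $1/m!$. Each bijection in step 4 has probability at most $\binom m{|A|}/m!\le2^m/m!$, and step 4 creates at most $(d-K)n$ edges. Multiplying these estimates gives (c), since $c\,2^K\cdot2^{2d-2K}\cdot2^{-(d-K)}=c\,2^d$.
\end{proof}

\subsection{From markings to schedules}

Independently of $(G,\xi)$ and of each other, choose a uniformly random order of the ordinary summands $P_3,\dots,P_{d+1}$ for every edge of $H$. We extend it to a ranking as follows. On an opening edge, the summand $P_i$ used in step 2 comes first and the other one of $P_1$, $P_2$ comes last. On all other edges, $P_1$ and $P_2$ come last.

Now go through all rounds in order. Each marked slot kills one coordinate of its vertex, according to the first applicable rule below.
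\begin{enumerate}[label=(R\arabic*)]
\item If the slot lies on a contest, it kills its factor of $P_i$, as in step 2.
\item If the slot is not an opening slot and the vertex has an alive special coordinate, it kills one, chosen by a fixed rule.
\item If the slot lies on an edge that has an ordinary monomial with both factors alive, it kills its factor of the first such monomial in the ranking.
\item Otherwise, it kills a uniformly random alive ordinary coordinate.
\end{enumerate}
Every vertex has at least $d-2K-L\ge2$ marked incoming or middle slots. Hence both of its special coordinates are killed before its outgoing slots are reached, and in the end exactly one coordinate survives, an ordinary one. We define the list of an edge as in Definition~\ref{def:schedule}.

Call an incoming slot \textit{late} if it lies on an edge whose other end has no marked slots in this or any later round. Let $W$ be the set of ordinary coordinates killed at late slots. We say that an edge is \textit{sound} if
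\begin{enumerate}[label=(\roman*)]
\item it is not a seam edge, it has exactly one marked slot, and this slot does not use (R2),
\item its marked slot does not use (R4), and either its list has at least two entries or the killed coordinate lies in $W$,
\item no factor of the first two entries of its list lies in $W$, except possibly the killed one.
\end{enumerate}
Delete all unsound edges. For each marked slot that is loose or lay on a deleted edge, introduce a pin of the same round, with $z$ the coordinate killed at this slot and $z_*$ the survivor. We obtain a ranked system together with a schedule. Indeed, (S1)--(S3) hold by construction, and (S4) holds because all weak coordinates lie in $W$.

\begin{lemma}\label{lem:sound}
For large $m$, the expected number of unsound edges is $O(d^{-1/3}n)$.
\end{lemma}
\begin{proof}
There are at most $n/d$ seam edges. Together with parts (a) and (b) of Lemma~\ref{lem:marking}, this bounds the number of edges violating (i). We consider the edges that satisfy (i).

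Condition on $(G,\xi)$. This determines which slots kill special coordinates, and hence the number of alive ordinary coordinates at every vertex in every round. For a slot of $v$ on an edge $e=uv$, let its \textit{input} be the ranking of $e$ together with the set of indices of the ordinary coordinates of $u$ that are alive in the round of $e$. This set depends only on the rankings and the choices in (R4) along paths that start at $u$ and use edges of strictly decreasing rounds, all earlier than that of $e$. By the girth assumption, the paths arising in this way from all slots of $v$ lie in a tree that maps injectively to $H$. Therefore the inputs of different slots of $v$ are independent, and so are the two parts of each input. Their distributions are invariant under permutations of the $d-1$ ordinary indices, because the rules are. We obtain two consequences.
\begin{itemize}
\item In the round of any edge, the sets of alive ordinary indices at its two ends are independent uniformly random subsets of given sizes.
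\item Given the inputs and the kills at the slots of $v$ up to some round, the next ordinary coordinate killed at $v$ is uniformly distributed among the alive ones.
\end{itemize}

We will also use a fact about step 3. The marked non-opening slots of a vertex divide its unmarked non-opening slots into runs, possibly empty. There are at least $d-2K+1$ runs, of total length at most $d$, and they have the same expected length. This length is thus at most $2$.

Consider condition (ii). It holds whenever the two ends have at least two common alive ordinary indices. This is always the case for opening edges.

For middle edges we use the Chernoff bounds for sampling without replacement~\cite{Hoe}. With probability $1-e^{-\Omega(L)}$, a given vertex has at least $L/4$ marked outgoing slots. In this case it has at least $L/4$ alive ordinary coordinates in all of its middle rounds. If this holds at both ends of an edge, then they have fewer than two common alive indices with probability $e^{-\Omega(L^2/d)}$. So the expected number of middle edges violating (ii) is at most $dn\,e^{-\Omega(d^{1/3})}$.

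Next, consider a transfer edge joining an outgoing slot of $u$ to an incoming slot of $v$. At most a fraction $\delta=(2K+L)/(d-1)=O(d^{-1/3})$ of the ordinary coordinates of $v$ have been killed before its round. Let $k$ be the number of alive coordinates of $u$, all of which are ordinary. If $k=1$, then the slot of $v$ is late and one common index suffices, so (ii) fails with probability at most $\delta$. If $k\ge2$, it fails with probability at most $k\delta^{k-1}$. The outgoing slots of $u$ with a given value of $k$ are contained in one run together with the marked slot following it, so their expected number is at most $3$. Hence the expected number of transfer edges violating (ii) is at most
\[3n\Bigl(\delta+\sum_{k\ge2}k\delta^{k-1}\Bigr)=O(\delta n).\]

Finally, consider (iii). Let $\zeta_v$ be the number of late slots of $v$. Every late slot is joined to a slot in the final run of another vertex, so $\mathbb E\sum_v\zeta_v\le2n$. An edge violates (iii) only if, at one of its ends $v$, one of at most two specified alive ordinary coordinates is killed at a subsequent late slot. This is possible only if the slot of the edge at $v$ is one of the $2K+L$ opening or incoming slots. Given $(G,\xi)$, it has probability at most $2\zeta_v/(d-1-2K-L)$. Summing over all slots, we get $O(nL/d)=O(d^{-1/3}n)$.
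\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
There are at most $n/d$ loose slots. By Lemma~\ref{lem:sound} and Markov's inequality, there is $\phi=O(d^{-1/3})$, which we take to be at least $d^{-1/3}$, such that the following event has probability at least $1/2$ for large $m$: part (c) of Lemma~\ref{lem:marking} holds, and there are at most $\phi n$ unsound edges and loose slots in total. Fix rankings for which the conditional probability of this event is at least $1/2$.

The pair $(G,\xi)$ is independent of the rankings. By Lemma~\ref{lem:marking}(c), at least $|\cG|M^n/2$ different pairs occur in the event. Hence some $G\in\cG$ occurs with at least $M^n/2$ different markings. For each of these markings, fix one outcome in the event. It provides a ranked system and a schedule.

Such a ranked system is determined by at most $\phi n$ deleted edges and at most $2\phi n$ pins, each chosen from $O(d^3n)$ possibilities. The number of ranked systems that can occur is therefore at most
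\[\bigl(O(d^3/\phi)\bigr)^{3\phi n}=\exp\bigl(O(d^{-1/3}\log d)\,n\bigr).\]
A marking is recovered from its schedule, since the marked slots of a vertex are those of the rounds in which its coordinates are killed. Thus one ranked system has at least $M^n\exp(-O(d^{-1/3}\log d)\,n)$ schedules, which is part (b). It has no seam edges, so part (a) holds by Subsection~\ref{sec:graphs}.
\end{proof}

\end{document}
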